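\documentclass[pra,aps,twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Lc}{\mathcal{L}}

\begin{document}

\title{Interaction-independent calibration of an optical lattice depth by magic phase shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a sudden displacement of an optical lattice measures its depth independently of the state of the gas, provided the displacement takes one of two special values. For one sixth of a period, the initial third derivative of the center-of-mass momentum is a universal multiple of the squared depth. For a quarter of a period, so is the initial second derivative of the absorbed energy. Both relations are exact at any depth, interaction strength and temperature, for bosons and fermions. For a broad class of repulsive gases in equilibrium, we also prove explicit error bars at finite time that do not grow with the atom number. The oscillation frequency used in the usual phase shift method is not protected in this way, and we give its bias at low depth.
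\end{abstract}
\maketitle

Quantitative experiments in optical lattices require the depth of the potential, since an error on it is amplified in the tunneling rate. Ideally, the depth should be measured on the gas under study, at its working density and temperature, without a model for that gas.

Established calibrations compare the data with the motion of a single atom. This is the case of Kapitza-Dirac diffraction \cite{Gadway}, of modulation spectroscopy \cite{Friebel,Chai}, and of more recent schemes that account for a finite temperature \cite{Beswick} or use a dilute thermal cloud \cite{Courvoisier}. Interactions are then a systematic error. In a recent experiment on strongly interacting bosons, the mean-field uncertainty of the calibration was comparable to the statistical one \cite{Vatre}.

Cabrera-Guti\'errez \emph{et al.} \cite{Cabrera} introduced a particularly simple method: the lattice is suddenly displaced, and the depth is deduced from the frequency of the resulting oscillation. They argued from Kohn's theorem \cite{Kohn} and from simulations that this frequency does not depend on interactions. Kohn's theorem, however, applies only to harmonic wells.

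In this article, we obtain a phase shift calibration whose independence from interactions, temperature and statistics is exact in the sinusoidal potential. We also bound the error caused by a finite measurement time. To our knowledge, no earlier depth calibration comes with such a bound for an interacting gas. The work is entirely analytical.

Section~\ref{sec1} evaluates the bias of the frequency method, and Sec.~\ref{sec2} recalls what is known from short pulses and sum rules. The new relations are derived in Sec.~\ref{sec3} and their error bars in Sec.~\ref{sec4}.

We consider $N$ atoms of mass $m$ with the Hamiltonian
\begin{equation}
H_\varphi=\sum_j\Big[\frac{\bm p_j^2}{2m}+V_T(\bm r_j)+V-V\cos(kx_j+\varphi)\Big]+W ,
\end{equation}
where $W=\sum_{i<j}w(\bm r_i-\bm r_j)$ and $d=2\pi/k$ is the lattice spacing. In the notation of Ref.~\cite{Cabrera}, the depth is $U_0=2V=sE_L$ with $E_L=\hbar^2k^2/2m$, and the shift angle is $\theta_0=\varphi/2$. The harmonic frequency of a well is $\omega_0=\sqrt{s}\,E_L/\hbar$. The trap is smooth and obeys
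\begin{equation}
V_T\ge0,\qquad |\nabla\partial_xV_T|\le m\omega_T^2 .
\label{trap}
\end{equation}
This allows arbitrarily strong transverse potentials, including transverse lattices. The gas is prepared with $\varphi=0$, and the phase jumps at $t=0$. Brackets denote expectation values \emph{per atom}. For a function $b(\bm r)$ we write $\hat b=\sum_jb(\bm r_j)$, and $\av{b}$ for its average.

\section{Calibration from the oscillation frequency}
\label{sec1}

In Ref.~\cite{Cabrera}, the frequency $\nu_0$ of the zeroth diffraction order is identified with the spacing of the first and third Bloch bands at zero quasimomentum. The Mathieu characteristic values $a_0=-s^2/2+O(s^4)$ and $a_2=4+5s^2/12+O(s^4)$ \cite{McLachlan} give
\begin{equation}
h\nu_0=\frac{a_2-a_0}{4}E_L=E_L\Big[1+\frac{11}{48}s^2+O(s^4)\Big].
\label{mathieu}
\end{equation}

Consider now a homogeneous condensate of mean density $\bar n$ and mean-field energy $\gamma=g\bar n$. To first order in $s$, the Gross-Pitaevskii equation gives for the density modulation
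\begin{equation}
(\partial_t^2+\omega_B^2)\,\delta n=\bar n\,\omega_0^2\cos(kx+\varphi),
\end{equation}
where $\hbar\omega_B=[E_L(E_L+2\gamma)]^{1/2}$ is the Bogoliubov energy \cite{PS}. The solution that starts from equilibrium at $\varphi=0$ is
\begin{multline}
\delta n=\bar n\frac{\omega_0^2}{\omega_B^2}\big\{\cos(kx+\varphi)\\
+[\cos kx-\cos(kx+\varphi)]\cos\omega_Bt\big\}.
\label{bogo}
\end{multline}
The oscillation therefore occurs at $\hbar\omega_B\simeq E_L+\gamma$. To lowest order in $s^2$ and $\gamma/E_L$, inverting Eq.~(\ref{mathieu}) returns the apparent depth
\begin{equation}
s_{\rm app}^2\simeq s^2+\frac{48}{11}\frac{\gamma}{E_L}.
\label{bias}
\end{equation}
The relative bias diverges as $s\to0$. Take rubidium-87 with $d=532$ nm, so that $E_L/h=8.11$ kHz, and $\gamma/h=0.5$ kHz. A depth $s=0.5$, at the lower end of the range of Ref.~\cite{Cabrera}, is then read as $s_{\rm app}\simeq0.7$.

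\section{Short pulses and the $f$-sum rule}
\label{sec2}

A very short lattice pulse applied to a uniform gas deposits an energy $V^2k^2\tau^2/4m$ per atom, whatever the interactions. This is the time-domain form of the $f$-sum rule \cite{PS}. The rule is used to normalize Bragg spectra of strongly interacting gases \cite{Hoinka} and has nonlinear extensions \cite{nonlinear}. Light pulses have also served as sources of known energy in calorimetry \cite{Blakie,Ruddell}.

Two difficulties arise for a gas already loaded in the lattice. First, its density is modulated, and the sum rule involves $\av{\cos2kx}$, which depends on interactions and temperature. Second, the sum rule concerns $\tau\to0$ and does not say how short a pulse must be for a large gas beyond linear response. The next two sections resolve these points in turn.

\section{The magic phase shift method}
\label{sec3}

In derivations we set $\hbar=m=k=1$, so that $E_L=1/2$ and $V=\omega_0^2=s/4$. We write $p$ for the momentum along $x$ and a prime for $d/dx$. After the shift, $H_\varphi=H_0+\hat D$ with
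\begin{equation}
D(x)=V[\cos x-\cos(x+\varphi)].
\end{equation}
This is a sinusoid of amplitude $A=2V|\sin(\varphi/2)|$. For a function $a(x)$, we define a current and a stress by
\begin{equation}
J_a=\frac12\sum_j\{a(x_j),p_j\},\qquad S_a=i[H_0,J_a].
\end{equation}
For any $b(x)$, the Heisenberg equations read
\begin{equation}
\frac{d\av{b}_t}{dt}=\av{J_{b'}}_t,\qquad
\frac{d\av{J_a}_t}{dt}=\av{S_a}_t-\av{aD'}_t .
\label{eom}
\end{equation}
If the initial state is stationary under $H_0$, then $\av{J_{b'}}_0=\av{S_a}_0=0$. Hence $\av{b}_t$ has zero initial slope, and
\begin{equation}
\frac{d^2\av{b}_t}{dt^2}\Big|_{0}=-\av{b'D'}_0 .
\label{master}
\end{equation}
No expansion in $V$ or $\varphi$ has been made, and singular interactions are allowed \cite{hardcore}. It remains to choose $b$ and $\varphi$ so that the right-hand side does not depend on the state.

\subsection{Center-of-mass momentum}

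Collisions during a time of flight conserve the mean momentum $P=\av{p}$. It can thus be read from the position of the cloud even when no diffraction peak is visible. Since $W$ is translation invariant,
\begin{equation}
\dot P=\av{f}_t-\av{\partial_xV_T}_t,\qquad f=-V\sin(x+\varphi).
\label{newton}
\end{equation}
We use Eq.~(\ref{master}) with $b=f$, for which
\begin{multline}
-f'D'=\frac{V^2}{2}\big[\sin\varphi+(\sin2\varphi-\sin\varphi)\cos2x\\
+(\cos2\varphi-\cos\varphi)\sin2x\big].
\label{trigP}
\end{multline}
The last term is even in $\varphi$ and drops out of $\bar P=(P_{\varphi}-P_{-\varphi})/2$. For a reflection-symmetric sample, $\bar P=P_\varphi$ and one sign is enough. The coefficient of $\cos2x$ vanishes at exactly one angle in $(0,\pi)$, namely $\varphi=\pi/3$. Only the constant $\sqrt3V^2/4$ is then left.

For a trap that is harmonic along $x$, one has $\partial_xV_T=\omega_T^2x$ and $d\av{x}/dt=P$. Differentiating Eq.~(\ref{newton}) twice and restoring units, we find for $\theta_0=30^\circ$
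\begin{equation}
\Big[\frac{d^3\bar P}{dt^3}+\omega_T^2\frac{d\bar P}{dt}\Big]_{t=0}
=\frac{\sqrt3}{8}\,s^2\,\hbar k\Big(\frac{E_L}{\hbar}\Big)^3 .
\label{magicP}
\end{equation}
For a general trap, the term in $\omega_T^2$ is omitted. The trap then adds $V\sin\varphi\,\av{\cos x\,\partial_x^2V_T}_0$ to the third derivative, a relative correction of at most $2\omega_T^2/\omega_0^2$.

The sequence is that of Ref.~\cite{Cabrera}, with a prescribed angle and a different analysis. If the signal consists of a few lines, $\bar P=-\hbar k\sum_lB_l\sin\omega_lt$, Eq.~(\ref{magicP}) becomes
\begin{equation}
s^2=\frac{8}{\sqrt3}\Big(\frac{\hbar}{E_L}\Big)^3\sum_lB_l\,\omega_l(\omega_l^2-\omega_T^2).
\label{lines}
\end{equation}
Neither a band calculation nor an assignment of the lines is needed. As a check, inserting Eq.~(\ref{bogo}) in Eq.~(\ref{newton}) gives one line at $\omega_B$, of amplitude $B=(\sqrt3/8)s^2(E_L/\hbar\omega_B)^3$. The change of amplitude compensates the frequency shift for every $\gamma$, and the bias (\ref{bias}) disappears.

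\subsection{Absorbed energy}

Suppose instead that the phase is returned to zero after a time $\tau$. Because $H_\varphi$ is conserved in between, the energy left in the gas by this excursion is
\begin{equation}
Q(\tau)=\av{H_0}_\tau-\av{H_0}_0=\av{D}_0-\av{D}_\tau .
\label{Qdef}
\end{equation}
Equation~(\ref{master}) gives $\ddot Q(0)=\av{D'^2}_0$, with
\begin{equation}
D'^2=V^2(1-\cos\varphi)(1+\cos\varphi\cos2x-\sin\varphi\sin2x).
\label{trigQ}
\end{equation}
The last term drops out of $\bar Q=(Q_\varphi+Q_{-\varphi})/2$. The term in $\cos2x$ vanishes in $(0,\pi)$ only at $\varphi=\pi/2$, leaving $V^2$. For $\theta_0=45^\circ$ we thus have
\begin{equation}
\frac{d^2\bar Q}{d\tau^2}\Big|_{0}=\frac{s^2E_L^3}{2\hbar^2},
\label{magicQ}
\end{equation}
with no correction from the trap, whatever its shape.

Equations~(\ref{magicP}) and (\ref{magicQ}) are our first main result. They hold for every stationary state of finite energy, whether superfluid, Mott insulating or thermal. They also hold in Gross-Pitaevskii theory. There Eqs.~(\ref{eom}) remain valid, with $-\av{S_a}$ the derivative of the energy functional along the deformation $e^{-i\lambda J_a}$.

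Imperfect loading can be averaged out. Before the shift, $\av{S_a}$ is the time derivative of $\av{J_a}$, which is bounded in terms of the kinetic energy. If the waiting time before the shift is drawn uniformly in $[0,T]$, the corrections to both relations are therefore $O(1/T)$.

\section{Error bar at finite time}
\label{sec4}

In practice the derivatives are replaced by finite differences. We define two estimates of the depth,
\begin{align}
s_Q^2&=\frac{4\hbar^2\bar Q(\tau)}{E_L^3\tau^2},\\
s_P^2&=\frac{8}{\sqrt3}\Big(\frac{\hbar}{E_L\tau}\Big)^3\frac{\bar P(2\tau)-2\bar P(\tau)}{\hbar k},
\end{align}
each taken at its own magic angle.

We now assume that the gas starts in its ground state or in a Gibbs state, with energy $e_0=\av{H_0}_0$ per atom. Let $\Lc=i[J_a,\cdot\,]$ with $a=\cos(x+\alpha)$. We also assume that, for all $\alpha$,
\begin{equation}
\Lc^2W\le K^2W+c_WN
\label{hyp}
\end{equation}
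with constants $K\ge2$ and $c_W\ge0$. This is verified below for three families of interactions. In particular, $K=2$ and $c_W=0$ for a contact repulsion of any strength, in one dimension or in mean-field theory. We define a frequency $\Lambda$ by
\begin{multline}
(\hbar\Lambda)^2=2E_L(K^2e_0+c_W)\\+[2+(1+3K)s]E_L^2+2(\hbar\omega_T)^2 .
\label{Lambda}
\end{multline}
Our second main result is the pair of inequalities
\begin{align}
\Big|\frac{s_Q^2}{s^2}-1\Big|&\le\frac{\Lambda^2\tau^2}{6}&&(\Lambda\tau\le\tfrac13),
\label{boundQ}\\
\Big|\frac{s_P^2}{s^2}-1\Big|&\le\frac{\Lambda^2\tau^2+4\omega_T^2/\omega_0^2}{\sqrt3}&&(\Lambda\tau\le\tfrac16).
\label{boundP}
\end{align}
Thus $s_Q$ is within $1\%$ of the true depth whenever $\Lambda\tau\le1/3$. The atom number and the temperature enter only through $e_0$, and so does the strength of a contact interaction. The estimates themselves do not involve $\Lambda$, so rough upper bounds on $e_0$ and $s$ suffice to choose $\tau$.

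The proof uses the passivity of equilibrium states \cite{passive}: no unitary operation can lower their energy. For a Gibbs state, this holds because a unitary conserves the entropy while the state minimizes the free energy. We follow the energy that remains once the expected velocity field has been subtracted, an idea borrowed from the modulated energy method \cite{Brenier}.

\subsection{Energy cost of a deformation}

We first bound $\Lc^2H_0$, a double commutator of the type met in the third-moment sum rule \cite{Puff}. From $\Lc x=a$ and $\Lc p=-\{a',p\}/2$, one finds for any $b(x)$
\begin{equation}
\Lc(p\,b\,p)=p\,(ab'-2a'b)\,p+\tfrac12(ba'')' .
\end{equation}
Since $a''=-a$ and $a^2+a'^2=1$, it follows that
\begin{align}
\Lc\frac{p^2}{2}&=-p\,a'p-\frac{a'}{4},\label{LT}\\
\Lc^2\frac{p^2}{2}&=p(1+a'^2)p+\frac{a'^2}{2}-\frac{a^2}{4}\le2p^2+\frac12 .
\end{align}
The lattice term gives $Va\,(a\sin x)'=Va\cos(2x+\alpha)\le V$. A nonnegative function with curvature at most $\omega_T^2$ satisfies $(\partial_xV_T)^2\le2\omega_T^2V_T$. With $|aa'|\le1/2$, the trap therefore gives
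\begin{equation}
\Lc^2V_T=a^2\partial_x^2V_T+aa'\partial_xV_T\le2\omega_T^2+V_T/8 .
\end{equation}
All one-body terms of $H_0$ are nonnegative and $K^2\ge4$. Adding Eq.~(\ref{hyp}), we obtain
\begin{equation}
\Lc^2H_0\le K^2H_0+cN,\quad c=\tfrac12+V+2\omega_T^2+c_W .
\label{second}
\end{equation}
We set $\Omega^2=K^2e_0+c$, so that Eq.~(\ref{Lambda}) reads $\Lambda^2=\Omega^2+3KV$.

We now check Eq.~(\ref{hyp}).

\emph{Contact repulsion.} In one dimension, $\Lc\,\delta(x_1-x_2)=-a'(x_1)\delta(x_1-x_2)$. Applying $\Lc$ again produces the factor $a'^2-aa''=1$. Hence $\Lc^2W=W$, and we may take $K=2$ and $c_W=0$. This covers bosons and multicomponent fermions from the ideal gas to the Tonks-Girardeau limit. The Gross-Pitaevskii energy $(g/2)\int n^2$ transforms with the same factors in any dimension. The proof thus also applies to a Gross-Pitaevskii ground state, for which passivity is just the minimization of the energy functional.

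\emph{Power laws.} Both $a$ and $aa'$ have slopes of at most one. For a pair at separation $\bm r$, in any dimension, this gives
\begin{align}
\Lc^2w&=(a_1-a_2)^2\partial_x^2w+(a_1a_1'-a_2a_2')\partial_xw\nonumber\\
&\le x^2|\partial_x^2w|+|x\,\partial_xw|\equiv\mu(\bm r),
\end{align}
where $a_j=a(x_j)$. For $w=C/r^n$ with $C,n>0$, one has $\mu\le n(n+2)w$. We may take $K^2=\max[4,n(n+2)]$ and $c_W=0$, whatever the value of $C$.

\emph{Smooth short-range repulsion.} Let $w\ge0$ be smooth, with $w(0)>0$ and $\mu=O(r^{-4})$. Divide space into cubes small enough that $w\ge w_0>0$ for two atoms in the same cube. Let $n_l$ be their occupations, and $M_{l-l'}$ the maximum of $\mu$ between cubes $l$ and $l'$. The sum $M=\sum_lM_l$ is finite, and $W\ge w_0\sum_ln_l(n_l-1)/2$. Therefore
\begin{align}
\Lc^2W&\le\frac12\sum_{l,l'}M_{l-l'}n_ln_{l'}\le\frac M2\sum_ln_l^2\nonumber\\
&\le\frac{M}{w_0}W+\frac M2N ,
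\end{align}
again with constants independent of $N$.

In these three cases $\Lc H_0$ is likewise bounded by the energy, so all the averages used below are finite.

\subsection{Current and stress of a weakly excited gas}

Let $\sigma$ be any state obtained from the initial one by a unitary operation. By passivity, its energy can be written $\av{H_0}_\sigma=e_0+u^2/2$ with $u\ge0$. We show that $u$ controls both currents and stresses.

First apply the phase imprint $e^{i\lambda\hat b}$ to $\sigma$. The excess energy becomes
\begin{equation}
\tfrac12u^2+\lambda\av{i[H_0,\hat b]}_\sigma+\tfrac12\lambda^2\av{|\nabla b|^2}_\sigma .
\end{equation}
This is nonnegative for all $\lambda$, so that
\begin{equation}
|\av{i[H_0,\hat b]}_\sigma|\le u\,\av{|\nabla b|^2}_\sigma^{1/2}.
\label{current}
\end{equation}
In particular, $|\av{J_{b'}}_\sigma|\le u\max|b'|$.

Next apply the deformation $e^{-i\lambda J_a}$ to $\sigma$, with $a=\cos(x+\alpha)$. Let $y(\lambda)$ be the resulting energy per atom plus $c/K^2$. Then $y(0)=\Omega^2/K^2+u^2/2$ and $\partial_\lambda y(0)=-\av{S_a}_\sigma$. Passivity gives $y\ge\Omega^2/K^2$, and Eq.~(\ref{second}) gives $\partial_\lambda^2y\le K^2y$. By variation of constants, for either sign of $\lambda$,
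\begin{equation}
\frac{\Omega^2}{K^2}\le y(\lambda)\le y(0)\cosh K\lambda-\frac{\av{S_a}_\sigma}{K}\sinh K\lambda .
\end{equation}
Minimizing the right-hand side over $\lambda$ yields $y(0)^2-\av{S_a}_\sigma^2/K^2\ge\Omega^4/K^4$. This means $\av{S_a}_\sigma^2\le\Omega^2u^2+K^2u^4/4$, and thus
\begin{equation}
|\av{S_a}_\sigma|\le(\Omega+Ku/2)\,u .
\label{stress}
\end{equation}

\subsection{Evolution after the shift}

The actual state $\rho(t)$ has excess energy $Q(t)$. Equations~(\ref{Qdef}) and (\ref{current}) give
\begin{equation}
\dot Q\le\big(2Q\av{D'^2}_t\big)^{1/2}\le A\sqrt{2Q},
\label{speed0}
\end{equation}
and hence $\sqrt{2Q}\le At$. Using Eq.~(\ref{current}) again, we get for any $b(\bm r)$
\begin{equation}
\Big|\frac{d\av{b}_t}{dt}\Big|\le At\,\max|\nabla b| .
\label{speed}
\end{equation}

At short times, most of $Q$ is the kinetic energy of the velocity field $-tD'$. We remove this field by choosing
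\begin{equation}
\sigma=e^{it\hat D}\rho(t)\,e^{-it\hat D},
\end{equation}
whose excess energy is
\begin{equation}
\tfrac12u^2=Q+t\av{J_{D'}}_t+\tfrac12t^2\av{D'^2}_t .
\label{udef}
\end{equation}
An average in $\rho(t)$ equals the average in $\sigma$ with $p$ replaced by $p-tD'$. By Eq.~(\ref{LT}), $S_a=-\Lc H_0$ is the sum of $\sum_jp_ja'(x_j)p_j$ and a function of the positions. Therefore
\begin{align}
\av{J_b}_t&=\av{J_b}_\sigma-t\av{bD'}_t,\\
\av{S_a}_t&=\av{S_a}_\sigma-2t\av{J_{a'D'}}_\sigma+t^2\av{a'D'^2}_t .
\label{convert}
\end{align}
We differentiate Eq.~(\ref{udef}) using Eqs.~(\ref{eom}) and $\dot Q=-\av{J_{D'}}_t$:
\begin{align}
\frac{d}{dt}\frac{u^2}{2}&=t\av{S_{D'}}_t+t^2\av{J_{D'D''}}_t\nonumber\\
&=t\av{S_{D'}}_\sigma-t^2\av{J_{D'D''}}_\sigma .
\end{align}
The terms in $t^3$ have canceled, and what remains is controlled by $u$ itself. Since $|D'D''|\le A^2/2$, Eqs.~(\ref{current}) and (\ref{stress}) give
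\begin{equation}
\dot u\le At(\Omega+Ku/2)+A^2t^2/2,\qquad u(0)=0 .
\end{equation}
With $X=\Omega^2t^2$ and $Y=At^2$, Gronwall's inequality yields
\begin{equation}
u\le At\,\xi,\qquad \xi=e^{KY/4}\Big(\frac{\sqrt X}{2}+\frac Y6\Big).
\label{ubound}
\end{equation}

We can now extend Eq.~(\ref{master}) to finite times. For $b'=a=\cos(x+\alpha)$, its remainder is
\begin{align}
R(t)&=\frac{d^2\av{b}_t}{dt^2}+\av{aD'}_0\nonumber\\
&=\av{S_a}_t-\big(\av{aD'}_t-\av{aD'}_0\big).
\end{align}
Because $|(aD')'|\le A$, Eq.~(\ref{speed}) bounds the difference in parentheses by $A^2t^2/2$. Equations~(\ref{current}), (\ref{stress}) and (\ref{convert}) bound $|\av{S_a}_t|$ by $(\Omega+Ku/2+2At)u+A^2t^2$. Inserting Eq.~(\ref{ubound}), we obtain
\begin{equation}
\frac{|R|}{A}\le\sqrt X\,\xi+\frac12KY\xi^2+2Y\xi+\frac32Y .
\end{equation}

At both magic angles $2A\le3V$, so $X+2KY\le\Lambda^2t^2$. For $\Lambda t\le1/3$, we thus have $X\le1/9$, $KY\le1/18$ and $Y\le1/36$. It follows that $e^{KY/4}\le1+0.26KY$, that $\xi\le0.18$, and that $\sqrt X\xi\le X/2+0.015KY+0.06Y$. Altogether,
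\begin{equation}
\frac{|R|}{A}\le\frac X2+0.032KY+1.92Y\le\frac X2+KY ,
\end{equation}
where we used $K\ge2$. We conclude that
\begin{equation}
|R(t)|\le\tfrac12A\Lambda^2t^2\qquad(\Lambda t\le\tfrac13).
\label{remainder}
\end{equation}

For $\varphi=\pm\pi/2$, we have $A^2=2V^2$. Equations~(\ref{trigQ}) and (\ref{remainder}), with $b=D/A$, give $|d^2\bar Q/dt^2-V^2|\le V^2\Lambda^2t^2$. Two integrations yield $|\bar Q-V^2\tau^2/2|\le V^2\Lambda^2\tau^4/12$, which is Eq.~(\ref{boundQ}).

For $\varphi=\pm\pi/3$, we have $A=V$. We integrate Eq.~(\ref{remainder}) once with $b=f/V$, and bound the rate of change of the trap force by Eqs.~(\ref{trap}) and (\ref{speed}):
\begin{equation}
\Big|\frac{d^2\bar P}{dt^2}-\frac{\sqrt3}{4}V^2t\Big|\le\frac{V^2\Lambda^2t^3}{6}+V\omega_T^2t .
\end{equation}
Since $\bar P(0)=0$, the combination $\bar P(2\tau)-2\bar P(\tau)$ is the integral of $d^2\bar P/dt^2$, taken at $t=t_1+t_2$, over $0\le t_1,t_2\le\tau$. The integrals of $t$ and $t^3$ over this square are $\tau^3$ and $3\tau^5/2$. This proves Eq.~(\ref{boundP}).

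A one-sided bound holds even without the hypothesis (\ref{hyp}). Equation~(\ref{speed0}) and the Cauchy-Schwarz inequality give $2Q\le\tau\int_0^\tau\av{D'^2}_tdt$, while Eq.~(\ref{speed}) gives $\av{D'^2}_t\le\av{D'^2}_0+A^3t^2/2$. For any interaction and any $\tau$, an equilibrium gas thus obeys
\begin{equation}
s_Q^2\le s^2\Big(1+\frac{\sqrt2}{3}\omega_0^2\tau^2\Big).
\label{oneside}
\end{equation}

\subsection{Orders of magnitude}

The constant in Eq.~(\ref{boundQ}) cannot be improved by more than a factor of four. Indeed, the condensate of Eq.~(\ref{bogo}) has $\bar Q=V^2(1-\cos\omega_B\tau)/\omega_B^2$. For $s\to0$, one has $e_0=\gamma/2$ and $\Lambda^2=2\omega_B^2$. The true relative error on $s^2$ is then $\Lambda^2\tau^2/24$ at short times, for every interaction strength.

Table~\ref{table} evaluates the bound across the range of depths of Ref.~\cite{Cabrera}. The required durations are much longer than the few nanoseconds quoted there for a phase jump.

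\begin{table}[t]
\caption{Guaranteed accuracy from Eq.~(\ref{boundQ}) for rubidium-87 with $d=532$ nm, $K=2$, $c_W=0$ and negligible $\omega_T$. The values apply to a one-dimensional contact gas or to a Gross-Pitaevskii ground state. $\bar Q$ is the energy per atom from one excursion.}
\label{table}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$s$ & $e_0/E_L$ & $\tau$ ($\mu$s) & $\bar Q/k_B$ (nK) & $|s_Q/s-1|$\\
\hline
0.5 & $\le0.5$ & 2.0 & 0.25 & $<0.9\%$\\
6.66 & $\le2$ & 0.8 & 7.2 & $<1.0\%$\\
50 & $\le5$ & 0.3 & 57 & $<0.8\%$\\
\end{tabular}
\end{ruledtabular}
\end{table}

The signal can be increased by repeating the excursion with random signs. If the gas returns to equilibrium between excursions, the mean energies add. The relative bound is unchanged, with $e_0$ the largest energy reached. The thermometer need not be absolute, since it can be gauged against a known amount of work done with the trap \cite{Blakie,Ruddell,Kinast}.

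\section{Conclusion}

At $\theta_0=30^\circ$ and $\theta_0=45^\circ$, the initial response to a phase shift gives the lattice depth without any knowledge of the gas. The independence from interactions, temperature and statistics sought in Ref.~\cite{Cabrera} is then exact at all depths. Passivity turns these identities into finite-time error bars that remain valid for arbitrarily large samples.

The method has limits. It measures an amplitude, and the difference that defines $s_P$ is small. For a weakly interacting condensate in a deep lattice, a frequency will usually have less statistical noise. Our bounds cover the systematic error for ideal phase steps and a sinusoidal lattice, and leave out detection errors. Finally, we have not established the two-sided bounds for hard spheres or zero-range interactions in three dimensions beyond mean field. For hard spheres, Eqs.~(\ref{magicP}), (\ref{magicQ}) and (\ref{oneside}) still hold.

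\begin{thebibliography}{99}
\bibitem{hardcore} For an eigenstate $\Psi$ of $H_0$ with energy $E$, one has $(H_\varphi-E)\Psi=\hat D\Psi$, which has finite energy because $D$ is smooth and bounded. The initial derivative of $\av{J_a}$ is then $\av{i[\hat D,J_a]}_0=-\av{aD'}_0$. No derivative of $W$ is taken, so hard cores are allowed. A stationary state of the trapped gas is a mixture of such eigenstates.
\end{thebibliography}

\end{document}
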